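\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage[title]{appendix}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dkl}{D_{\mathrm{KL}}}

\title{\textbf{\Large Constant Marginal Costs of Information:\\ A Short Proof, without Continuity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
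Pomatto, Strack, and Tamuz showed that a cost of information that is invariant under Blackwell equivalence, additive over independent experiments, linear under dilution, and uniformly continuous is a weighted sum of Kullback-Leibler divergences. We give a short, self-contained proof based on a geometric series and a first-order Taylor formula. The proof makes no use of the continuity axiom, and so confirms, on the domain of their theorem, their conjecture that this axiom is redundant.
\end{abstract}

\section{Introduction}

Any model in which agents choose what to learn needs a cost function for information, and constant marginal cost is a natural benchmark. \citet*{PST}, henceforth PST, express this benchmark by two requirements: costs add across independent experiments, and an experiment that is run with probability $\alpha$ costs $\alpha$ times as much as one that is run for sure. They also ask that equally informative experiments be equally costly, and that the cost be uniformly continuous in a suitable metric.

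\paragraph*{Representation.} The main theorem of PST states that the costs with these properties are the \emph{log-likelihood ratio (LLR) costs}
\begin{equation}\label{eq:llr}
C(\mu)=\sum_{i\neq j}\beta_{ij}\,\dkl(\mu_i\Vert\mu_j).
\end{equation}
Here $\mu_i$ is the distribution of the signal in state $i$, $\dkl$ is the Kullback-Leibler divergence, and the coefficients $\beta_{ij}\geq 0$ are unique. This paper gives a new proof of that theorem, for any finite number of states and on the original domain. It also shows that the continuity assumption can be deleted.

The idea is to describe an experiment by its Hellinger transform, a function on the simplex of beliefs. The axioms make the cost a linear functional of this function, and force it to vanish on every product of two functions that are zero at the vertices of the simplex. Such a functional can depend only on first derivatives at the vertices. Up to sign, these derivatives are the Kullback-Leibler divergences.

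\paragraph*{Relation to the Original Proof.} PST first use continuity to show that the cost depends on finitely many moments of the log-likelihood ratios. They convert moments to multivariate cumulants by the Leonov-Shiryaev formulas. They show that the attainable cumulants have nonempty interior, using separation arguments and Brouwer's invariance of domain theorem. They then solve Cauchy's equation on subsemigroups of $\RR^d$, and finally eliminate the cumulants of order two and higher. None of these steps is needed here. Apart from routine integration, the only outside fact we use is that a moment generating function determines its distribution.

\paragraph*{Scope and Limitations.} The proof uses auxiliary experiments whose log-likelihood ratios are unbounded. These belong to the domain of PST's theorem. The argument does not apply to a cost that is defined only for bounded experiments.

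\section{Model}

The setting is that of PST. Let $\Theta$ be a finite set of at least two states, and let $\cP(\Theta)\subset\RR^\Theta$ be the simplex of beliefs. An \emph{experiment} $\mu=(S,(\mu_i)_{i\in\Theta})$ is a family of mutually absolutely continuous probability measures on a measurable space $S$. Write
\[
\ell_{ij}=\log\frac{\dd\mu_i}{\dd\mu_j},\qquad \dkl(\mu_i\Vert\mu_j)=\int_S\ell_{ij}\,\dd\mu_i,
\]
and let $\bar\mu_i$ be the law of the array $(\ell_{jk})_{j,k\in\Theta}$ under $\mu_i$. The class $\cE$ consists of the experiments for which every $\ell_{jk}$ has finite moments of all orders under every $\mu_i$.\footnote{PST require the mixed moments of $(\ell_{ik})_{k\neq i}$ under $\mu_i$ to be finite. By H\"older's inequality and the identity $\ell_{jk}=\ell_{ik}-\ell_{ij}$, this is the same condition.} An \emph{information cost function} is a map $C\colon\cE\to\RR_+$.

\subsection{Axioms}

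Let $\pi_\mu$ be the distribution of the posterior that $\mu$ generates from the uniform prior. Experiments $\mu$ and $\nu$ are \emph{Blackwell equivalent} when every convex function on $\cP(\Theta)$ has the same integral under $\pi_\mu$ and $\pi_\nu$ \citep{Blackwell}.

\begin{ax}\label{ax:equiv}
Blackwell equivalent experiments have the same cost.
\end{ax}

The \emph{product} $\mu\otimes\nu$ has signal distribution $\mu_i\times\nu_i$ in state $i$.

\begin{ax}\label{ax:add}
$C(\mu\otimes\nu)=C(\mu)+C(\nu)$ for all $\mu,\nu\in\cE$.
\end{ax}

The \emph{dilution} $\alpha\cdot\mu$ runs $\mu$ with probability $\alpha$, and otherwise returns a fixed signal $o\notin S$.

\begin{ax}\label{ax:dil}
$C(\alpha\cdot\mu)=\alpha\,C(\mu)$ for all $\mu\in\cE$ and $\alpha\in[0,1]$.
\end{ax}

For the last axiom, let $M_i^\mu(n)=\int_S\prod_{k\neq i}|\ell_{ik}|^{n_k}\,\dd\mu_i$ and
\[
d_N(\mu,\nu)=\max_i\,\sup_E|\bar\mu_i(E)-\bar\nu_i(E)|+\max_i\,\max_{n\in\{0,\ldots,N\}^{\Theta}}|M_i^\mu(n)-M_i^\nu(n)|,
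\]
where $E$ ranges over the Borel subsets of $\RR^{\Theta\times\Theta}$.

\begin{ax}\label{ax:cont}
There is an $N\geq1$ such that $C$ is uniformly $d_N$-continuous.
\end{ax}

\section{Representation}

\begin{thm}\label{thm:main}
For an information cost function $C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $C$ satisfies Axioms \ref{ax:equiv}--\ref{ax:cont}.
\item[(ii)] $C$ satisfies Axioms \ref{ax:equiv}--\ref{ax:dil}.
\item[(iii)] There are coefficients $(\beta_{ij})_{i\neq j}$ in $\RR_+$ such that \eqref{eq:llr} holds for every $\mu\in\cE$.
\end{enumerate}
In this case $C$ determines the coefficients.
\end{thm}

The equivalence of (i) and (iii), with uniqueness, is Theorem 1 of PST. The implication from (ii) to (iii) confirms, on the domain $\cE$, the conjecture that they make in their appendix on the continuity axiom. The proof uses $C\geq0$ only to sign the coefficients. Hence every real-valued function on $\cE$ that satisfies Axioms \ref{ax:equiv}--\ref{ax:dil} has the form \eqref{eq:llr}, with real coefficients.

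PST remark that Axiom \ref{ax:dil} is needed only at $\alpha=1/2$. This too remains true without continuity.

\begin{prop}\label{prop:half}
If an information cost function satisfies Axioms \ref{ax:equiv} and \ref{ax:add}, and satisfies Axiom \ref{ax:dil} for $\alpha=1/2$, then it satisfies Axiom \ref{ax:dil}.
\end{prop}

Theorem \ref{thm:main} is proved in Appendices \ref{app:pre} and \ref{app:proof}. Proposition \ref{prop:half}, on which the theorem does not depend, is proved in Appendix \ref{app:half}.

\section{Related Literature}

\paragraph{Information Costs.} To our knowledge, PST's is the only earlier proof of their theorem on the full domain $\cE$. Two of our devices have antecedents in their paper. They use a geometric number of repetitions to interpret the dilution axiom. They also sign the coefficients by means of experiments in which one divergence dominates the rest; Lemma \ref{lem:sign} is a two-signal version of that argument. \citet{BZ} relate constant marginal costs to sequential learning, and \citet{BI} characterize subadditive costs built from maxima of divergences.

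\paragraph{Additive Divergences.} \citet*{MPST} represent the additive, Blackwell monotone functions of bounded two-state experiments as integrals of R\'enyi divergences. From this result PST deduce a version of their theorem that needs no continuity, for two states and bounded experiments. \citet{Haapasalo} extends the integral representation to more states; see also \citet{Bal}. This route assumes monotonicity and boundedness, and rests on theorems about comparing experiments in large samples.

The work closest in spirit to ours is that of \citet*{FFHT}. They show that the \emph{monotone derivations} of a semiring of finite experiments are nonnegative combinations of Kullback-Leibler divergences. Their derivations are additive and monotone by definition. Here linearity under mixtures has to be deduced from the axioms, no monotonicity is assumed, and experiments may be unbounded.

\paragraph{Probability and Analysis.} The Hellinger transform and the facts in \S\ref{sec:hell} are classical \citep{LeCam,Torgersen}. Lemmas \ref{lem:hadamard} and \ref{lem:repr} adapt the textbook proof, by Hadamard's lemma, that a point derivation of smooth functions is a directional derivative. The study of additive functionals through signed measures and auxiliary convolution factors goes back to \citet{RS} and \citet{Mattner}. The factor $z$ in Lemma \ref{lem:affine} is in that spirit, although we have not seen that lemma elsewhere.

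\section{Proof Sketch}

\noindent\textbf{Step 1.} By Axiom \ref{ax:equiv}, the cost of $\mu$ is a function $c$ of its Hellinger transform $H_\mu$. The other two axioms read $c(fg)=c(f)+c(g)$ and $c(\alpha f+1-\alpha)=\alpha c(f)$.

\smallskip
\noindent\textbf{Step 2.} The function $c$ is affine. Repeating $f$ a geometric number of times yields a transform $z$ with $z=\alpha fz+1-\alpha$. This identity turns a mixture of $f$ and $g$, once multiplied by $z$ and diluted, into the product of $z$ and a dilution of $g$. The axioms determine the cost of both expressions.

\smallskip
\noindent\textbf{Step 3.} Therefore $c$ extends to a linear functional $L$, and additivity gives $L((f-f')(g-g'))=0$. In a suitable algebra, every function that vanishes at the vertices is a multiple of a difference of transforms. So $L$ annihilates the product of any two such functions.

\smallskip
\noindent\textbf{Step 4.} Taylor's formula at the vertex for state $i$ gives $1-H_\mu(t)=\sum_{j\neq i}t_jg_{ij}(t)$, where $g_{ij}$ equals $\dkl(\mu_i\Vert\mu_j)$ at that vertex. We multiply by $t_i^2$ and by a Gaussian factor that keeps each term in the algebra, and sum over $i$. By Step 3, applying $L$ leaves exactly \eqref{eq:llr}.

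\section{Conclusions}

On experiments with finite moments, Blackwell invariance and the two linearity axioms suffice to characterize the LLR cost. The divergences appear because they are the slopes of the Hellinger transform at the vertices, and each coefficient is the value of the linearly extended cost on one explicit function. It would be interesting to know whether the same three axioms suffice on smaller domains, such as experiments with finitely many signals, where geometric repetition is not available.

\newpage
\begin{appendices}

\section{Preliminaries}\label{app:pre}

Throughout, $t$ denotes a point of $\cP(\Theta)$, $\delta_i$ is the vertex that puts probability one on state $i$, and $\Vert\cdot\Vert$ is the Euclidean norm.

\subsection{The Hellinger Transform}\label{sec:hell}

The \emph{Hellinger transform} of $\mu\in\cE$ is the function on $\cP(\Theta)$ given by
\begin{equation}\label{eq:H}
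H_\mu(t)=\int_S\exp\Big(\sum_k t_k\ell_{ki}\Big)\,\dd\mu_i=|\Theta|\int\prod_k p_k^{t_k}\,\dd\pi_\mu(p).
\end{equation}
The equality holds for every $i$, because the posterior is $p_k=\dd\mu_k/\dd\sum_j\mu_j$ and $\sum_kt_k=1$. We have $H_\mu(\delta_i)=1$ for all $i$, and $0<H_\mu\leq1$ by the inequality of arithmetic and geometric means.

\begin{lem}\label{lem:equiv}
For $\mu,\nu\in\cE$ the following are equivalent: (a) $\mu$ and $\nu$ are Blackwell equivalent; (b) $H_\mu=H_\nu$; (c) $\bar\mu_i=\bar\nu_i$ for all $i$.
\end{lem}

\begin{proof}
The map $p\mapsto\prod_kp_k^{t_k}$ is concave, so (a) implies (b). Next, $H_\mu$ is the moment generating function of $(\ell_{ki})_{k\neq i}$ under $\mu_i$, evaluated at $(t_k)_{k\neq i}$. These arguments fill a set with nonempty interior, and a distribution on a Euclidean space is determined by its moment generating function on any nonempty open set where that function is finite. As $\ell_{jk}=\ell_{ji}-\ell_{ki}$, (b) implies (c). Finally, $p_k=1/\sum_j\ee^{\ell_{jk}}$, so (c) gives $\pi_\mu=\pi_\nu$, and hence (a).
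\end{proof}

Let $\cH=\{H_\mu:\mu\in\cE\}$. Log-likelihood ratios add under products, so $H_{\mu\otimes\nu}=H_\mu H_\nu$. Suppose that one of the experiments $\mu^0,\mu^1,\ldots$ is drawn with state-independent probabilities $w_0,w_1,\ldots$, and that the draw is observed along with the signal. The log-likelihood ratios are then those of the experiment drawn, and the transform is $\sum_rw_rH_{\mu^r}$. Products and finite mixtures preserve finiteness of moments. Thus $\cH$ is convex, is closed under multiplication, and contains the constant $1$, and $H_{\alpha\cdot\mu}=\alpha H_\mu+1-\alpha$.

We need one infinite mixture. For $f=H_\mu$ and $\alpha\in[0,1)$,
\begin{equation}\label{eq:geom}
\frac{1-\alpha}{1-\alpha f}=\sum_{r\geq0}(1-\alpha)\alpha^rf^r\ \in\ \cH.
\end{equation}
Indeed, this is the transform of the experiment that runs $r$ independent copies of $\mu$ with probability $(1-\alpha)\alpha^r$. By Minkowski's inequality, the $m$-th absolute moments of its log-likelihood ratios are at most $\sum_r(1-\alpha)\alpha^rr^m<\infty$ times those of $\mu$.

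\subsection{An Algebra of Transforms}

Let $\cA$ be the set of functions on $\cP(\Theta)$ of the form $f(t)=\EE[W\ee^{t\cdot X}]$, where $(W,X)$ is a random element of $\RR\times\RR^\Theta$ with
\begin{equation}\label{eq:int}
\EE\big[\,|W|\,(1+\Vert X\Vert)^m\,\ee^{X_k}\big]<\infty\qquad\text{for all }m\geq0\text{ and }k\in\Theta.
\end{equation}
These functions are finite, since $\ee^{t\cdot X}\leq\sum_k\ee^{X_k}$.

The set $\cA$ is an algebra that contains the constants. For a constant, take $X=0$. Given two independent pairs $(W,X)$ and $(W',X')$, the pair $(WW',X+X')$ represents the product, and a fair lottery between $(2W,X)$ and $(2W',X')$ represents the sum. Also $\cH\subseteq\cA$: take $W=1$ and $X_k=\ell_{ki}$ under $\mu_i$, and note that $\ee^{\ell_{ki}}\dd\mu_i=\dd\mu_k$. Let
\[
\cI=\{u\in\cA: u(\delta_i)=0\text{ for all }i\}.
\]
This is an ideal of $\cA$.

\begin{lem}\label{lem:diff}
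Every $u\in\cI$ equals $a(f-g)$ for some $a>0$ and $f,g\in\cH$.
\end{lem}

\begin{proof}
Let $(W,X)$, defined on a probability space $\Omega$, represent $u$, and let $W^\pm$ be the positive and negative parts of $W$. Since $u(\delta_i)=0$, the numbers $\EE[W^+\ee^{X_i}]$ and $\EE[W^-\ee^{X_i}]$ have a common value $b_i$. Fix $a>\max_ib_i$. Let $\mu_i^\pm$ be the probability measure on $\Omega\cup\{o\}$ with density $W^\pm\ee^{X_i}/a$ on $\Omega$ and mass $1-b_i/a$ at a new point $o$. For each sign these measures are mutually absolutely continuous, with $\ell_{ij}=X_i-X_j$ on $\Omega$. So $\mu^\pm\in\cE$ by \eqref{eq:int}, and
\[
H_{\mu^\pm}(t)=\frac1a\,\EE[W^\pm\ee^{t\cdot X}]+\prod_k(1-b_k/a)^{t_k}.
\]
Subtracting gives $u=a(H_{\mu^+}-H_{\mu^-})$.
\end{proof}

\begin{lem}\label{lem:hadamard}
For $\mu\in\cE$ and $i\in\Theta$ there are functions $g_{ij}\in\cA$, $j\neq i$, such that
\[
1-H_\mu(t)=\sum_{j\neq i}t_j\,g_{ij}(t)\qquad\text{and}\qquad g_{ij}(\delta_i)=\dkl(\mu_i\Vert\mu_j).
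\]
\end{lem}

\begin{proof}
Draw the signal from $\mu_i$, and let $R$ be independent of it and uniform on $[0,1]$. Put $X_k=R\,\ell_{ki}$ and $g_{ij}(t)=\EE[\ell_{ij}\,\ee^{t\cdot X}]$. Since $\ee^{X_k}\leq1+\ee^{\ell_{ki}}$, the expectation in \eqref{eq:int} is at most the integral of a polynomial in the absolute log-likelihood ratios against $\mu_i+\mu_k$. So $g_{ij}\in\cA$. As $X_i=0$, the value $g_{ij}(\delta_i)$ is as claimed. For the expansion, put $y=\sum_{j\neq i}t_j\ell_{ij}$ in the identity $1-\ee^{-y}=y\int_0^1\ee^{-ry}\,\dd r$, and integrate against $\mu_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

Clearly (i) implies (ii). Suppose that $C$ satisfies Axioms \ref{ax:equiv}--\ref{ax:dil}. By Lemma \ref{lem:equiv} and Axiom \ref{ax:equiv}, we can define $c\colon\cH\to\RR$ by $c(H_\mu)=C(\mu)$. Axioms \ref{ax:add} and \ref{ax:dil} say that
\begin{equation}\label{eq:rules}
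c(fg)=c(f)+c(g)\qquad\text{and}\qquad c(\alpha f+1-\alpha)=\alpha\,c(f)
\end{equation}
for all $f,g\in\cH$ and $\alpha\in[0,1]$. In particular, $c(1)=0$.

\begin{lem}\label{lem:affine}
For $f,g\in\cH$ and $\alpha\in(0,1)$, $c(\alpha f+(1-\alpha)g)=\alpha c(f)+(1-\alpha)c(g)$.
\end{lem}

\begin{proof}
Let $h=\alpha f+(1-\alpha)g$, and let $z\in\cH$ be the function in \eqref{eq:geom}. Then $z=\alpha fz+1-\alpha$, so \eqref{eq:rules} gives $c(z)=\alpha(c(f)+c(z))$, that is,
\[
(1-\alpha)\,c(z)=\alpha\,c(f).
\]
The same identity for $z$ shows that $hz+1-\alpha=z\,(1+(1-\alpha)g)$. Multiplying by $\theta=1/(2-\alpha)$, which satisfies $\theta(1-\alpha)=1-\theta$, we get
\[
\theta\,hz+1-\theta=z\,\big((1-\theta)g+\theta\big).
\]
By \eqref{eq:rules}, $\theta(c(h)+c(z))=c(z)+(1-\theta)c(g)$. Hence
\[
c(h)=(1-\alpha)\big(c(z)+c(g)\big)=\alpha\,c(f)+(1-\alpha)\,c(g).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:L}
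The function $c$ extends to a linear functional $L$ on the span of $\cH$. This span contains $\cI$, and if $u\in\cI$ and $f,g\in\cA$ agree at every vertex, then $L(uf)=L(ug)$.
\end{lem}

\begin{proof}
Consider a finite linear relation $\sum_ra_rf_r=0$ with $f_r\in\cH$ and the $a_r$ not all zero. Evaluating at a vertex gives $\sum_ra_r=0$. After we move the negative terms to the other side and rescale, the relation is an equality between two convex combinations. Lemma \ref{lem:affine} then gives $\sum_ra_rc(f_r)=0$. So the linear extension $L$ is well defined, and by Lemma \ref{lem:diff} its domain contains $\cI$.

For $f_1,f_2,f_3,f_4\in\cH$, the first rule in \eqref{eq:rules} yields
\[
L\big((f_1-f_2)(f_3-f_4)\big)=c(f_1f_3)-c(f_1f_4)-c(f_2f_3)+c(f_2f_4)=0.
\]
By Lemma \ref{lem:diff}, $L(uv)=0$ for all $u,v\in\cI$. Now take $v=f-g$.
\end{proof}

\begin{lem}\label{lem:repr}
There are real numbers $(\beta_{ij})_{i\neq j}$ such that \eqref{eq:llr} holds for every $\mu\in\cE$.
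\end{lem}

\begin{proof}
Let $Z$ be a standard normal vector in $\RR^\Theta$. The functions
\[
\gamma(t)=\ee^{(\Vert t\Vert^2-1)/2}=\ee^{-1/2}\,\EE[\ee^{t\cdot Z}],\qquad
\phi_i(t)=t_i\,\gamma(t)=\ee^{-1/2}\,\EE[Z_i\,\ee^{t\cdot Z}]
\]
belong to $\cA$. At the vertices, $\gamma$ equals $1$, while $\phi_i$ equals $1$ at $\delta_i$ and $0$ at the others. In particular, $\phi_i\phi_j\in\cI$ for $i\neq j$. Define
\[
\beta_{ij}=-L(\phi_i^2\phi_j).
\]
Fix $\mu\in\cE$. Multiply the expansion in Lemma \ref{lem:hadamard} by $\gamma\phi_i^2$ and sum over $i$:
\[
(1-H_\mu)\Big(\gamma\sum_i\phi_i^2\Big)=\sum_{i\neq j}(\phi_i\phi_j)\,(\phi_i\,g_{ij}).
\]
In each product the first factor lies in $\cI$ and the second in $\cA$. At the vertices, the second factor agrees with $1$ on the left, and with $\dkl(\mu_i\Vert\mu_j)\,\phi_i$ on the right. Lemma \ref{lem:L} therefore gives
\[
-C(\mu)=L(1-H_\mu)=\sum_{i\neq j}\dkl(\mu_i\Vert\mu_j)\,L(\phi_i^2\phi_j)=-\sum_{i\neq j}\beta_{ij}\,\dkl(\mu_i\Vert\mu_j).\qedhere
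\]
\end{proof}

\begin{lem}\label{lem:sign}
If an information cost function satisfies \eqref{eq:llr} with real coefficients, then these coefficients are unique and nonnegative.
\end{lem}

\begin{proof}
Fix $i\neq j$ and $\varepsilon\in(0,1)$. Let $\mu^\varepsilon$ have two signals, the first of which has probability $x_k$ in state $k$, where
\[
x_i=\varepsilon,\qquad x_j=\ee^{-1/\varepsilon},\qquad x_k=\varepsilon^2\ \text{ for }k\notin\{i,j\}.
\]
All the $x_k$ are at most $\varepsilon$, so $\dkl(\mu^\varepsilon_k\Vert\mu^\varepsilon_l)=x_k\log(1/x_l)+o(1)$ as $\varepsilon\to0$. For $k\neq l$, the leading term equals $1$ if $(k,l)=(i,j)$, equals $\varepsilon$ if $l=j$ and $k\neq i$, and is at most $2\varepsilon\log(1/\varepsilon)$ if $l\neq j$. Hence $\beta_{ij}=\lim_{\varepsilon\to0}C(\mu^\varepsilon)\geq0$.
\end{proof}

Lemmas \ref{lem:repr} and \ref{lem:sign} show that (ii) implies (iii), and that the coefficients are unique.

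To see that (iii) implies (i), it suffices to check the axioms for a single divergence $\dkl(\mu_i\Vert\mu_j)$, $i\neq j$. Axiom \ref{ax:equiv} follows from Lemma \ref{lem:equiv}. Axiom \ref{ax:add} holds because log-likelihood ratios add under products. Axiom \ref{ax:dil} holds because in a dilution they are unchanged on $S$ and are zero at $o$. For Axiom \ref{ax:cont}, write
\[
\dkl(\mu_i\Vert\mu_j)=\int_S|\ell_{ij}|\,\dd\mu_i-2\int_S\max\{-\ell_{ij},0\}\,\ee^{\ell_{ij}}\,\dd\mu_j.
\]
The first integral is one of the moments that enter $d_1$. The second is the integral against $\bar\mu_j$ of a fixed function with values in $[0,1/\ee]$. Therefore
\[
|\dkl(\mu_i\Vert\mu_j)-\dkl(\nu_i\Vert\nu_j)|\leq d_1(\mu,\nu),
\]
and the theorem is proved.\qed

\section{Proof of Proposition \ref{prop:half}}\label{app:half}

Define $c$ as in Appendix \ref{app:proof}. It satisfies \eqref{eq:rules}, with the second rule known only for $\alpha=1/2$. Fix $f\in\cH$, and put $f_b=bf+1-b$ and $\psi(b)=c(f_b)$ for $b\in[0,1]$. Then $\psi(0)=0$, and $\psi(b/2)=\psi(b)/2$ because $f_{b/2}=(1+f_b)/2$.

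Let $0\leq a\leq b\leq1$. By \eqref{eq:geom} with $\alpha=a/(1+a)$, the function $z=1/(1+a-af)$ belongs to $\cH$. Direct substitution shows that
\[
\tfrac12(1+zf_b)=z\,f_{(b-a)/2}.
\]
Applying $c$ gives $\psi(b)=c(z)+\psi(b-a)$. The case $b=a$ shows that $c(z)=\psi(a)$, and so $\psi(b)=\psi(a)+\psi(b-a)$. Thus $\psi(b)=b\,\psi(1)$ for rational $b$. Since $\psi\geq0$, it is also nondecreasing, and the equality extends to all $b\in[0,1]$. This is Axiom \ref{ax:dil}.\qed

\end{appendices}
\end{document}
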